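\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\V{\mathcal{V}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\PM}{P}
\DeclareMathOperator{\pd}{projdim}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}

\title{Resolution of polymatroidal ideals of subspace arrangements}
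\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I_1,\dots,I_n$ be ideals of linear forms in a polynomial ring over an arbitrary field, and let $J$ be the sum of the products $I_1^{u_1}\cdots I_n^{u_n}$ as $u$ runs over the bases of a discrete polymatroid. Starting from arbitrary linear generators of the $I_i$, we construct a minimal free resolution of $J$ and prove that $J$ has linear quotients for every monomial order. A Dilworth truncation gives the projective dimension and an irredundant primary decomposition of every power of $J$. This extends results of Conca and Tsakiris on the product $I_1\cdots I_n$. It follows that $J$ is of fiber type, as conjectured by Burity, Toh\u{a}neanu and Xie for fold products of linear forms. We also show that polymatroids are the largest possible class, by proving a conjecture of Bandari and Herzog.
\end{abstract}

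\maketitle

\section*{Introduction}

Let $\V=V_1,\dots,V_n$ be an arrangement of subspaces of a vector space $V$ over a field $K$, and let $I_i$ be the ideal that $V_i$ generates in $S=\Sym_K(V)$. Conca and Herzog \cite{CH} showed that $I_1\cdots I_n$ has a linear resolution. Conca and Tsakiris \cite{CT} constructed this resolution, assuming that $K$ is infinite and that general bases of the $V_i$ are used. They also expressed the Betti numbers, the projective dimension and the associated primes of the product through the Dilworth truncation of the function $\rk(A)=\dim_K\sum_{i\in A}V_i$.

Two other families have been studied in parallel. Polymatroidal monomial ideals have linear quotients \cite{CH,HT}, and Herzog and Takayama \cite{HT} resolved the squarefree ones by mapping cones. The ideal generated by all $a$-fold products of given linear forms has a linear resolution, by a theorem of Burity, Toh\u{a}neanu and Xie \cite{BTX}.

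We treat a class that contains all three. Let $g$ be the rank function of any discrete polymatroid on $[n]$, unrelated to $\V$. Let $\B(g)\subset\NN^n$ be its set of bases, and put
$$J=J(g)=\sum_{u\in\B(g)}I_1^{u_1}\cdots I_n^{u_n}.$$
The product corresponds to $g(A)=|A|$. One gets polymatroidal ideals when the $V_i$ are independent lines, and $a$-fold products when the $V_i$ are lines and $g(A)=\min\{|A|,a\}$.

Our aim is to extend the theory of \cite{CT} to all these ideals, with no hypothesis on the field or on the chosen generators of the $V_i$. We single out a poset $\E$ of minimal generators of $J$, and attach to each $B\in\E$ a set $C(B)$ that indexes independent linear forms. These sets give linear quotients (Theorem \ref{main}), so that
$$\sum_{k\geq0}\beta_k(J)z^k=\sum_{B\in\E}(1+z)^{|C(B)|}.$$
They also index a basis of an explicit minimal free resolution of $J$, glued from tensor products of truncated Koszul complexes (Theorem \ref{res}). The same holds for every poset ideal of $\E$. For a product and general bases we recover the resolution of \cite{CT}.

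The projective dimension is governed by the Dilworth truncation of the sum $g+\rk$. If $g(\{i\})>0$ for all $i$, then (Theorem \ref{pd})
$$\pd J=\min\left\{\sum_{k=1}^p\bigl(g(A_k)+\rk(A_k)-1\bigr) : A_1,\dots,A_p\mbox{ is a partition of }[n]\right\}-g([n]).$$
As $J(g)^k=J(kg)$, this determines the depth and the associated primes of all powers (Theorem \ref{primary} and Corollary \ref{powers}). We do not know of an earlier source for the formula, even for monomial ideals.

Two conjectures are settled along the way. First, $J$ is of fiber type (Corollary \ref{fiber}). This was known for polymatroidal ideals \cite{HHV} and for products \cite{BC}. For $a$-fold products it is conjectured in \cite{BTX}; the known cases recorded there are $a=n-1$ for hyperplane arrangements \cite{GST} and $a=n-2$ for line arrangements. Second, a monomial ideal all of whose monomial localizations have linear resolutions is polymatroidal (Theorem \ref{converse}), as Bandari and Herzog \cite{BH} conjectured. So no larger class of exponent sets has linear resolutions that survive localization.

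The linearity of the resolution of $J$ is not the main point: it can also be derived from the approximation method of Derksen and Sidman \cite{DS}, or from the vanishing theorem of Eur, Fink and Larson \cite{EFL}. Our poset $\E$ was suggested by the tropical degenerations in \cite{EFL}, although we use that paper only in Proposition \ref{closed}. The induction over poset ideals follows \cite{CT}, and the saturation arguments go back to \cite{CH}. For two matroids, the Dilworth truncation of the sum of the rank functions appears in Bernstein's work on Hadamard products of linear spaces \cite{Be}; see also \cite{ADT,BF}.

\section{Notation and preliminary facts}

Let $K$ be any field, $V$ a $K$-vector space of dimension $d$, and $S=\Sym_K(V)$, with graded maximal ideal $\m$. The subspaces $V_1,\dots,V_n$ are non-zero. For $A\subseteq[n]$ we write $V_A=\sum_{i\in A}V_i$, $I_A=(V_A)$ and $\rk(A)=\dim_KV_A$. For $u\in\RR^n$ we write $u(A)=\sum_{i\in A}u_i$.

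A \emph{rank function} is a non-decreasing submodular function $g:2^{[n]}\to\NN$ with $g(\emptyset)=0$. We set $r=g([n])$. The base polytope of $g$ consists of the $u\in\RR^n$ with $u([n])=r$ and $u(A)\leq g(A)$ for all $A$, and $\B(g)$ is its set of integer points. We use the following standard facts, see \cite{E} and \cite[Part IV]{Sch}.

\begin{itemize}
\item[(P1)] For $F\subseteq[n]$ with complement $F^c$, the function $g_F(A)=g(A\cup F^c)-g(F^c)$ is a rank function on $F$. The minimal elements of $\{u|_F:u\in\B(g)\}$ form $\B(g_F)$.
\item[(P2)] The base polytope of $g+h$ is the Minkowski sum of those of $g$ and $h$, and $\B(g+h)=\B(g)+\B(h)$. Hence $J(g)J(h)=J(g+h)$.
\item[(P3)] For $u$ in the base polytope, the \emph{tight} sets, those with $u(A)=g(A)$, form a lattice. The characteristic vectors of a maximal chain of tight sets span those of all tight sets.
\item[(P4)] Let $f$ be an integer-valued function on the non-empty subsets of a finite set $E$ that is non-decreasing, submodular on intersecting pairs, and equal to $1$ on singletons. The sets $X$ with $|A|\leq f(A)$ for all $\emptyset\neq A\subseteq X$ are the independent sets of a matroid. Its rank is the minimum of $\sum_kf(A_k)$ over the partitions of $E$.
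\end{itemize}

The next lemma is also well known. By convention the unit ideal has a linear resolution, and $\HS$ denotes the Hilbert series.

\begin{lemma}\label{linear}
Let $L=(h_1,\dots,h_s)$ be generated by non-zero forms of degree $r$.
\begin{itemize}
\item[(1)] If each $(h_1,\dots,h_{k-1}):h_k$ is generated by $c_k$ independent linear forms, then $L$ has a linear resolution and $\sum_i\beta_i(L)z^i=\sum_k(1+z)^{c_k}$.
\item[(2)] If $L$ has a linear resolution, then $L=(L:\m^\infty)\cap\m^r$.
\item[(3)] $\Tor_k^S(L,K)_{r+k}$ is the space of Koszul cycles in $\bigwedge^kV\otimes L_r$. Hence, if $L\subseteq L'$ both have $r$-linear resolutions, then $\beta_k(L)\leq\beta_k(L')$ for all $k$.
\end{itemize}
\end{lemma}

Most of our proofs take place in the following setting. Let $N$ be a matroid of rank $r$ on a finite set $E$, and let $\ell_e\in V$, for $e\in E$, be non-zero linear forms. Put $\ell_B=\prod_{e\in B}\ell_e$ and
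$$J=(\ell_B:B\mbox{ is a basis of }N).$$
Every $J(g)$ is of this form.

\begin{construction}\label{lift}
Choose non-zero vectors $f_{i1},\dots,f_{id_i}$ spanning $V_i$. Let $E$ be the set of triples $(i,s,j)$ with $i\in[n]$, $1\leq s\leq g(\{i\})$ and $j\in[d_i]$, and set $\ell_{(i,s,j)}=f_{ij}$. Declare $B\subseteq E$ a basis if it has at most one element for each pair $(i,s)$, and the numbers $u_i$ of its elements with first coordinate $i$ form a vector $u\in\B(g)$. This is the usual matroid associated with a polymatroid, with each element replaced by a parallel class. It has no loops, the triples with $i\in A$ form a set of rank $g(A)$, and $J=J(g)$.
\end{construction}

We fix real weights $w_e$, for $e\in E$, that are linearly independent over $\QQ$. This puts no restriction on $K$ or on the forms $\ell_e$.

A \emph{valuation} is a function $\nu:V\to[0,\infty]$, infinite only at $0$, such that $\{\nu\geq t\}$ is a subspace for every $t\in\RR$. It takes at most $d$ finite values. A sum of vectors with distinct values has the least of these values. Choose a basis of $V$ adapted to the flag of subspaces $\{\nu\geq t\}$, and use the values of its elements as weights. Taking the least weight of a monomial in a polynomial extends $\nu$ to a non-negative valuation of the ring $S$. The polynomials of positive value form the ideal generated by $\{x\in V:\nu(x)>0\}$.

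For a valuation $\nu$ set
$$p_\nu(e)=w_e+\nu(\ell_e).$$
A basis $B$ of $N$ is \emph{$\nu$-minimal} if it minimizes $\sum_{e\in B}p_\nu(e)$. Call $(j,i)$ an \emph{exchange pair} of $B$ if $j\in B$, $i\notin B$ and $B-j+i$ is a basis. By the theory of the greedy algorithm, $B$ is $\nu$-minimal if and only if
\begin{equation}\label{ineq}
p_\nu(i)\geq p_\nu(j)\quad\mbox{for every exchange pair $(j,i)$ of $B$.}
\end{equation}
In that case, for every $a$, the set $\{p_\nu\leq a\}$ is spanned in $N$ by its intersection with $B$, and so is $\{p_\nu<a\}$. All $\nu$-minimal bases have the same multiset of $p_\nu$-values.

We call $B$ \emph{essential} if it is $\nu$-minimal for some valuation $\nu$, and write $\E$ for the set of essential bases. The basis of least weight is essential, as $\nu=0$ shows. The pointwise infimum of a non-empty family of valuations is a valuation, and infima preserve the inequalities \eqref{ineq}. So each $B\in\E$ has a \emph{least} valuation $\nu_B$ for which it is minimal. We set
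$$U_B=\{x\in V:\nu_B(x)>0\}.$$
An exchange pair of $B$ is \emph{tight} if equality holds in \eqref{ineq} for $\nu=\nu_B$. Let $C(B)\subseteq E\setminus B$ be the set of the $i$ that occur in a tight pair $(j,i)$. A \emph{transversal} of a family of disjoint sets consists of one element from each.

\begin{proposition}\label{tree}
Let $B\in\E$, $\nu=\nu_B$ and $p=p_\nu$.
\begin{itemize}
\item[(1)] Each $i\in C(B)$ occurs in exactly one tight pair $(\pi(i),i)$. The arrows $\nu(\ell_{\pi(i)})\to\nu(\ell_i)$ form a tree on the set consisting of $0$ and the finite values of $\nu$. This tree is directed away from $0$.
\item[(2)] The $\ell_i$ with $i\in C(B)$ have distinct values and form a basis of $U_B$.
\item[(3)] For $j\in B$, the set $E_j=\{e\in E:p(e)=p(j)\}$ equals $\{j\}\cup\pi^{-1}(j)$. The $\nu$-minimal bases are the transversals of the family $(E_j)_{j\in B}$.
\item[(4)] If $B'\in\E$ and $\nu_{B'}=\nu$, then $B'=B$.
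\end{itemize}
\end{proposition}

\begin{proof}
Take as vertices $0$ and the finite values of $\nu$, and draw an arrow $\nu(\ell_j)\to\nu(\ell_i)$ for each tight pair $(j,i)$. Suppose that some vertices cannot be reached from $0$, and decrease these values by a small $\eta>0$. The result is a valuation. It satisfies \eqref{ineq}, because no arrow goes from a reachable vertex to an unreachable one. This contradicts the choice of $\nu_B$. So we can select a spanning tree directed away from $0$. It consists of one tight pair $(j_t,i_t)$ with $\nu(\ell_{i_t})=t$ for each positive value $t$.

Let $e\neq e'$ be any elements with $p(e)=p(e')$. Summing along the path of the tree that joins $\nu(\ell_e)$ and $\nu(\ell_{e'})$, we get
$$w_e-w_{e'}=\nu(\ell_{e'})-\nu(\ell_e)=\sum_t\pm(w_{j_t}-w_{i_t}).$$
The $i_t$ are distinct and lie outside $B$, while the $j_t$ lie in $B$. By the independence of the weights, the path is non-empty and every $i_t$ on it is $e$ or $e'$. So only two cases are possible:
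\begin{equation}\label{ties}
\{e,e'\}=\{j_t,i_t\},\qquad\mbox{or}\qquad\{e,e'\}=\{i_s,i_t\}\mbox{ with }j_s=j_t.
\end{equation}
In particular every tight pair belongs to the tree, which proves (1).

For a positive value $t$, let $W=\{\nu>t\}+K\ell_{i_t}$. Decreasing $\nu$ slightly on $\{\nu\geq t\}\setminus W$ gives a valuation that still satisfies \eqref{ineq}, since $(j_t,i_t)$ is the only tight pair ending at $t$. Hence $W=\{\nu\geq t\}$, and (2) follows.

The description of $E_j$ follows from \eqref{ties}. So we can write $B=\{b_1,\dots,b_r\}$ with $p(b_1)<\dots<p(b_r)$. An element of $E_{b_k}$ lies in the closure of $\{b_1,\dots,b_k\}$. It does not lie in the closure of $\{b_1,\dots,b_{k-1}\}$, because it can replace $b_k$ in $B$. Therefore every transversal is a basis, and it is $\nu$-minimal. Conversely, a $\nu$-minimal basis has the values $p(b_1),\dots,p(b_r)$, so it is a transversal. This proves (3).

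Each value of $\nu$ is the sum of the numbers $w_{\pi(i)}-w_i$ along a path from $0$. Thus $C(B)$ is the set of the $e$ such that $w_e$ has a negative coefficient in some value of $\nu$. If $\nu_{B'}=\nu$, then $C(B')=C(B)$. So $B'$ is a transversal disjoint from $C(B)$, that is, $B'=B$.
\end{proof}

By (4), we obtain a partial order on $\E$ by setting $B'\leq B$ if $\nu_{B'}\leq\nu_B$. By (3), every transversal of $(E_j)_{j\in B}$ is essential and is $\leq B$.

\begin{proposition}\label{meet}
If $B,B'\in\E$ and $B'\cap C(B)=\emptyset$, then $B\leq B'$.
\end{proposition}

\begin{proof}
Let $\nu=\nu_B$, and suppose that $c=\max_{x\neq0}(\nu(x)-\nu_{B'}(x))$ is positive. Put $\mu=\nu_{B'}+c$, $p=p_\nu$ and $q=p_\mu$. Then $\mu\geq\nu$, $q\geq p$, and $B'$ is $\mu$-minimal.

Consider the values $t$ such that $\mu(x)=\nu(x)=t$ for some $x\neq0$. They exist and are positive. Choose one that is closest to $0$ in the tree of $B$. Let $i\in C(B)$ have $\nu(\ell_i)=t$, and put $j=\pi(i)$. By the choice of $t$ we have $\mu(\ell_j)>\nu(\ell_j)$. By Proposition \ref{tree}(2), $x=\lambda\ell_i+y$ with $\lambda\in K$ and $\mu(y)\geq\nu(y)>t$. Since $\mu(x)=t$, this forces $\mu(\ell_i)=t$. With $a=p(j)$ we thus have
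$$p(i)=q(i)=a<q(j).$$

The set $\{p<a\}$ lies in the closure of $B-j$, so its closure does not contain $i$. The closure of $B'\cap\{q\leq a\}$ does contain $i$. Hence some $e\in B'$ satisfies $a\leq p(e)\leq q(e)\leq a$. Then $e\in E_j$ and $e\neq j$, so $e\in C(B)$. This contradicts the hypothesis.
\end{proof}

\section{Essential bases and linear quotients}

For a poset ideal $P$ of $\E$, and for an arbitrary basis $B$ of $N$, we define
$$J_P=(\ell_{B'}:B'\in P),\qquad L_B=(\ell_{B'}:B'\mbox{ a basis of }N,\ w(B')<w(B)).$$

\begin{theorem}\label{main}\
\begin{itemize}
\item[(1)] If $B$ is a maximal element of a poset ideal $P$, then $J_{P\setminus\{B\}}:\ell_B=(U_B)$.
\item[(2)] $J=J_\E$.
\item[(3)] $L_B:\ell_B=(U_B)$ if $B$ is essential, and $\ell_B\in L_B$ otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
Let $B\in\E$, and extend $\nu=\nu_B$ to $S$. For every basis $B'$ we have $\nu(\ell_{B'})+w(B')\geq\nu(\ell_B)+w(B)$. So every element of $L_B$ has value greater than $\nu(\ell_B)$, and
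\begin{equation}\label{upper}
L_B:\ell_B\subseteq(U_B).
\end{equation}

(1) We filter $J_P$ in two ways, and compare its Hilbert series with
$$H_P=z^r\sum_{B\in P}\HS(S/(U_B)).$$
First add the generators in order of increasing weight. By \eqref{upper}, $\HS(J_P)\geq H_P$ coefficientwise. Next add them along any linear extension of the partial order. For $i\in C(B)$ we have
$$\ell_i\ell_B=\ell_{\pi(i)}\ell_{B-\pi(i)+i},$$
and $B-\pi(i)+i$ is an element of $P$ smaller than $B$. So the colon ideal at the step $B$ contains $(U_B)$, and $\HS(J_P)\leq H_P$. Therefore $\HS(J_P)=H_P$, and every colon ideal in the second filtration equals $(U_B)$. A linear extension that ends with the given maximal element yields (1).

(2) We argue by induction on $d$. If $d=0$, then $E=\emptyset$ and both ideals are $S$. By (1), $J_\E$ has a linear resolution. By Lemma \ref{linear}(2), it is then enough to show that $JS_\p\subseteq J_\E S_\p$ for every graded prime $\p\neq\m$.

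Let $V'=\p\cap V$, a proper subspace of $V$, and let $F=\{e:\ell_e\in V'\}$. Let $N'$ be the matroid on $F$ obtained by contracting $E\setminus F$, and let $J'\subseteq\Sym(V')$ be its ideal. Every basis of $N$ contains a basis of $N'$, so $J\subseteq J'S$. By induction, $J'$ is generated by the $\ell_{B_1}$ with $B_1$ essential for $N'$.

Fix such a $B_1$, with valuation $\nu_{B_1}$ on $V'$. Let $B_0$ be the basis of least weight of the restriction of $N$ to $E\setminus F$. Define $\nu=\nu_{B_1}+c$ on $V'$ and $\nu=0$ on $V\setminus V'$. For large $c$, the basis $B_0\cup B_1$ of $N$ is $\nu$-minimal, so $\ell_{B_0}\ell_{B_1}\in J_\E$. Since $\ell_{B_0}\notin\p$, we conclude that $J'S_\p\subseteq J_\E S_\p$.

(3) Filter $J$ by adding all the $\ell_B$ in order of increasing weight. Together with (2) this gives
$$z^r\sum_B\HS(S/(L_B:\ell_B))=\HS(J)=H_\E.$$
By \eqref{upper}, the essential bases already contribute at least $H_\E$. So \eqref{upper} is an equality, and the other bases contribute nothing.
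\end{proof}

\begin{corollary}\label{linq}\
\begin{itemize}
\item[(1)] For every non-empty poset ideal $P$, the $\ell_B$ with $B\in P$ generate $J_P$ minimally. The ideal $J_P$ has linear quotients, and
$$\sum_{k\geq0}\beta_k(J_P)z^k=\sum_{B\in P}(1+z)^{|C(B)|}.$$
\item[(2)] Let $f_{i1},\dots,f_{id_i}$ be non-zero vectors spanning $V_i$. List the generators $\prod f_{ij}^{a_{ij}}$ of $J(g)$, where $(\sum_ja_{ij})_i\in\B(g)$, according to any monomial order on the exponents $a$. After deleting those that lie in the ideal of their predecessors, the list has linear quotients.
\end{itemize}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{main}(1) and Lemma \ref{linear}(1). For (2), the order on this finite set of exponents is induced by real weights $w_{ij}$. In Construction \ref{lift} choose $w_{(i,s,j)}$ very close to $w_{ij}$, and apply Theorem \ref{main}(3).
\end{proof}

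\begin{example}
Let $J=(x,y)(x,z)$, with $(\ell_1,\dots,\ell_4)=(x,y,x,z)$ and bases $13,14,23,24$. The chosen bases of the two subspaces are not general in the sense of \cite{CT}. Put $a=w_2-w_1$ and $b=w_4-w_3$, and assume that $a>b>0$. The least valuations take the following values at $(x,y,z)$:
$$\nu_{13}=(0,0,0),\quad\nu_{14}=(b,0,0),\quad\nu_{24}=(a,0,0),\quad\nu_{23}=(a,0,a-b).$$
So $\E$ is the chain $13<14<24<23$, although $w(23)<w(24)$. In both orders the colon ideals attached to $13,14,24,23$ are $0,(x),(x),(x,z)$. If we replace $z$ by $y$, the basis $23$ is no longer essential.
\end{example}

The Betti numbers also have a closed form: the formula of \cite{CT} remains valid with negative exponents. For $\emptyset\neq A\subseteq[n]$ let $y_A$ be the integers determined by $g(T)=\sum_{A\cap T\neq\emptyset}y_A$ for all $T\subseteq[n]$. Let $\PM^*$ be the set of vectors $(x_A)$ of non-negative integers such that
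$$\sum_{A\in\mathcal A}x_A\leq\rk\Bigl(\bigcup_{A\in\mathcal A}A\Bigr)-1$$
for every non-empty family $\mathcal A$ of non-empty sets.

\begin{proposition}\label{closed}
The Betti numbers of $J(g)$ depend only on $g$ and $\rk$. Namely,
$$\beta_k(J(g))=\sum_{x\in\PM^*}\binom{|x|}{k}\prod_A\binom{y_A+x_A-1}{x_A},$$
where the binomial coefficients are read as polynomials in $y_A$.
\end{proposition}

\begin{proof}
We may assume that $V=V_{[n]}$. Let $W$ be the wonderful variety of the forms $f_{ij}$. The exponents in Corollary \ref{linq}(2) are the lattice points of a generalized permutohedron. This polytope defines a line bundle $\mathcal L_g$ on $W$, and $\mathcal L_{g+h}=\mathcal L_g\otimes\mathcal L_h$. The vanishing theorem of \cite{EFL} states that such a line bundle has no higher cohomology, and that its global sections are spanned by the monomials given by the lattice points. Thus $\dim_KJ(g)_r=\chi(W,\mathcal L_g)$, which is a polynomial in the $y_A$.

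Multiplying $J(g)$ by $\m^s$ adds $s$ to $y_{[n]}$, so $\dim_KJ(g)_{r+s}$ is also a polynomial in the $y_A$. As the resolution is linear, $\beta_k(J(g))$ is a fixed linear combination of these dimensions. When all the $y_A$ are positive we have $J(g)=\prod_AI_A^{y_A}$, and the formula is \cite[Remark 3.8(c)]{CT}. Two polynomials that agree at all positive integer points are equal.
\end{proof}

\section{Projective dimension, primary decomposition and powers}

For a rank function $g$ we set
$$\delta(g)=\min\left\{\sum_{k=1}^p\bigl(g(A_k)+\rk(A_k)-1\bigr)\right\}-r,$$
where $A_1,\dots,A_p$ runs over the partitions of $\{i:g(\{i\})>0\}$.

\begin{theorem}\label{pd}
We have $\pd J(g)=\delta(g)$.
\end{theorem}

\begin{proof}
We may assume that $r>0$. We first check that Construction \ref{lift} does not change $\delta$. Suppose that two blocks of a partition of $E$ contain elements that are parallel in $N$, or elements with the same linear form. Then merging the two blocks does not increase the sum. So some optimal partition keeps together all triples with the same first coordinate, as required. We may therefore assume that $g$ is the rank function of a loopless matroid $N$ on $E$, and that $V_e=K\ell_e$. Put $f=g+\rk-1$ and $\delta=\delta(g)$.

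\emph{The upper bound.} Let $B\in\E$ and $C=C(B)$. We claim that $|(B\cup C)\cap A|\leq f(A)$ for every non-empty $A\subseteq E$. We have $|B\cap A|\leq g(A)$ and $|C\cap A|\leq\rk(A)$. Suppose that both are equalities. Then $C\cap A$ is non-empty. Each $i\in C\cap A$ lies in the closure of $B\cap A$, so $\pi(i)\in A$. Hence $\ell_{\pi(i)}$ is a linear combination of the $\ell_{i'}$ with $i'\in C\cap A$, and it has the same value as one of them. So the positive values $\nu_B(\ell_i)$, with $i\in C\cap A$, form a non-empty set of vertices of the tree of $B$ that is closed under passing to the parent. This is impossible, and the claim follows.

Summing over an optimal partition gives $r+|C|\leq r+\delta$. By Corollary \ref{linq}, $\pd J\leq\delta$.

\emph{The lower bound.} We find inside $J$ a product of $r$ linear ideals of projective dimension at least $\delta$. The construction of the two flags below is a version of the tropical step in \cite{Be}.

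The bases of $N$ are independent in the matroid that (P4) attaches to $f$. Extend one of them to an independent set $X$ with $|X|=r+\delta$. Let $\rho=\min\{\rk,\delta+1\}$, a matroid rank function on $X$. For $A\subseteq X$ we have $|A|-g(A)\leq|X|-g(X)=\delta$. Hence
$$|A|+1\leq g(A)+\rho(A)\quad\mbox{for all }\emptyset\neq A\subseteq X,$$
with equality for $A=X$. So the vector $y\in\RR^X$ with all entries equal to $1+1/|X|$ lies in the base polytope of $g+\rho$.

By (P2), $y=a+b$ with $a$ in the base polytope of $g|_X$ and $b$ in that of $\rho$. Choose $a$ to be a vertex of the polytope of all such decompositions. The entries of $a$ and $b$ are at most $1$, so they are all positive. Choose maximal chains of tight sets
$$\emptyset=F_0\subset\dots\subset F_s=X\ \mbox{ for }a,\qquad\emptyset=G_0\subset\dots\subset G_{s'}=X\ \mbox{ for }b.$$
By positivity, adding any element of $X$ to a tight set raises its rank. Hence $s\leq r$ and $s'\leq\delta+1$. For the same reason, elements from distinct blocks $A_k=F_k\setminus F_{k-1}$ are independent in $N$, and elements from distinct blocks $A'_l=G_l\setminus G_{l-1}$ have independent linear forms.

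Consider the bipartite multigraph whose vertices are the $A_k$ and the $A'_l$, in which each $e\in X$ is an edge joining the two blocks that contain it. Since $a$ is a vertex, (P3) shows that the characteristic vectors of the blocks span $\RR^X$. So the graph has no cycles. It has $r+\delta$ edges, hence at least $r+\delta+1$ vertices. It follows that $s=r$, and
$$J'=I_{A_1}\cdots I_{A_r}\subseteq J.$$

For $\emptyset\neq T\subseteq[r]$, the edges at the vertices $A_k$ with $k\in T$ form a forest. So they reach at least $\sum_{k\in T}|A_k|-|T|+1$ of the vertices $A'_l$. With $x_k=|A_k|-1$ this gives
\begin{equation}\label{dil}
\sum_{k\in T}x_k\leq\dim_K\Bigl(\sum_{k\in T}V_{A_k}\Bigr)-1.
\end{equation}
By \cite[Corollary 2.4]{CT}, over any field, $\pd J'$ is the largest value of $|x|$ among the $x\in\NN^r$ that satisfy \eqref{dil} for all non-empty $T$. Our $x$ has $|x|=\delta$. By Lemma \ref{linear}(3), $\pd J\geq\pd J'\geq\delta$.
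\end{proof}

A subset $F\subseteq[n]$ is a \emph{flat} of $\V$ if $V_i\subseteq V_F$ implies $i\in F$. Put $m(F)=r-g([n]\setminus F)$. This is the degree of the generators of the ideal $J(g_F)\subseteq\Sym(V_F)$ attached to the subspaces $V_i$ with $i\in F$.

\begin{theorem}\label{primary}
Let $r>0$. Then $J(g)$ has the irredundant primary decomposition
$$J(g)=\bigcap_FI_F^{m(F)},$$
where $F$ runs over the flats with $m(F)>0$ and $\delta(g_F)=\rk(F)-1$.
\end{theorem}

\begin{proof}
Let $\p$ be a prime, and let $F$ be the flat $\{i:V_i\subseteq\p\}$. By (P1), $J(g)S_\p=J(g_F)S_\p$. The associated primes of $J(g_F)S$ are extended from $\Sym(V_F)$, so they are contained in $I_F\subseteq\p$. Therefore $\p$ is associated to $J(g)$ if and only if $\p=I_F$ and the graded maximal ideal of $\Sym(V_F)$ is associated to $J(g_F)$. By Theorem \ref{pd} and the Auslander--Buchsbaum formula, the latter holds exactly when $m(F)>0$ and $\delta(g_F)=\rk(F)-1$. So the primes in the statement are the associated primes, and they are distinct.

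Let $L$ be the intersection in the statement. It contains $J=J(g)$. If $L\neq J$, take a minimal prime $\p$ of the module $L/J$. It is associated to $S/J$, so $\p=I_F$ for one of the listed flats. Then
$$LS_\p\subseteq(JS_\p:\p^\infty)\cap\p^{m(F)}S_\p.$$
By Lemma \ref{linear}(2) for $J(g_F)$ and the flatness of $\Sym(V_F)\to S_\p$, the right side equals $JS_\p$. This is a contradiction.
\end{proof}

\begin{corollary}\label{powers}
Let $J=J(g)$ with $r>0$. For $k\geq1$ we have $\depth S/J^k=d-1-\delta(kg)$. An irredundant primary decomposition of $J^k$ is $\bigcap_FI_F^{km(F)}$, where $F$ runs over the flats with $m(F)>0$ and $\delta(kg_F)=\rk(F)-1$.

The depth is a non-increasing convex function of $k$, and the sets $\Ass(S/J^k)$ form an ascending chain. Both are constant for $k\geq\max\{1,d-1\}$.
\end{corollary}

\begin{proof}
The formulas follow from $J^k=J(kg)$. The function $k\mapsto\delta(kg)$ is a minimum of affine functions whose slopes $\sum_jg(A_j)-r$ are non-negative. So it is concave and non-decreasing, and it increases strictly until it becomes constant. Its values are integers at most $d-1$. If $\delta(g)=0$, then $J$ is principal and the function is zero. Otherwise it starts at a value at least $1$, so it is constant from $k=d-1$ on. The same argument applies to every $g_F$.
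\end{proof}

For polymatroidal monomial ideals, the monotonicity and stabilization statements were already known; see \cite{HQ}.

\begin{example}
Let $J$ be generated by the $a$-fold products of $n$ non-zero linear forms, $1\leq a\leq n$. Here $g(A)=\min\{|A|,a\}$. The minimum defining $\delta$ is attained by the partition into singletons or by the partition with one block, so $\pd J=\min\{n-a,\rk([n])-1\}$. The contractions of $g$ are of the same type. Hence the associated primes are the $I_F$ with $F$ a flat such that
$$\rk(F)\leq n-a+1\leq|F|.$$
This identifies the irredundant components in the decomposition of \cite{BTX}, a problem mentioned in \cite{dKY}.
\end{example}

\section{The minimal free resolution of $J_P$}

\subsection{Arbitrary polymatroids}
We return to the matroid $N$, and fix a poset ideal $P$ of $\E$ and a total order on $E$. Let $T=K[x_e:e\in E]$, and let $\varepsilon_e$, for $e\in E$, be the standard basis of $K^E$. For $A\subseteq E$ let $x_A=\prod_{e\in A}x_e$, and let $\varepsilon_A$ be the wedge product in increasing order. On $\bigwedge K^E\otimes T$ we have the contractions $\iota_e$ with the dual basis vectors, and the Koszul differential $\partial=\sum_ex_e\iota_e$. Set
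$$Z(P)=\Bigl\{\zeta\in\textstyle\bigwedge K^E\otimes\langle x_B:B\in P\rangle_K\ :\ \partial\zeta=0\Bigr\},$$
graded by exterior degree. The $\iota_e$ anticommute with each other and with $\partial$. So we obtain a complex of free $S$-modules
$$\K_P=Z(P)\otimes_KS,\qquad D=-\sum_{e\in E}\iota_e\otimes\ell_e.$$
It is augmented to $J_P$ by $x_B\mapsto\ell_B$. The augmentation vanishes on the image of $D$, as one sees by substituting $\ell_e$ for $x_e$ in the equation $\partial\zeta=0$.

A \emph{box} of $P$ is a sequence $Q=(A_1,\dots,A_r)$ of disjoint non-empty subsets of $E$ all of whose transversals belong to $P$. (Resolutions by complexes of boxes go back to \cite{NR}.) A box defines an element
$$\zeta_Q=\partial(\varepsilon_{A_1})\cdots\partial(\varepsilon_{A_r})\in Z(P)$$
of exterior degree $\sum_k(|A_k|-1)$. Let $Q-e$ denote the box obtained by deleting $e$ from its block. The Leibniz rule gives
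\begin{equation}\label{diff}
D\zeta_Q=\sum_{k:\,|A_k|>1}\ \sum_{e\in A_k}(-1)^{s(k,e)}\,\ell_e\,\zeta_{Q-e},
\end{equation}
where $s(k,e)=\sum_{h<k}(|A_h|-1)+|\{c\in A_k:c<e\}|$.

A \emph{label} is a pair $\alpha=(B,\sigma)$ with $B\in P$ and $\sigma\subseteq C(B)$. By Proposition \ref{tree}(3), the sets $E_j\cap(B\cup\sigma)$, for $j\in B$, form a box $Q$ of $P$. Let $\zeta_\alpha=\pm\zeta_Q$, with the sign that makes the coefficient of $\varepsilon_\sigma x_B$ equal to $1$. All the other terms of $\zeta_\alpha$ involve bases smaller than $B$.

\begin{theorem}\label{res}
For every poset ideal $P$ of $\E$, the complex $\K_P$ is a minimal free resolution of $J_P$. The elements $\zeta_{(B,\sigma)}$ with $B\in P$, $\sigma\subseteq C(B)$ and $|\sigma|=k$ form a basis in homological degree $k$, and the differential is given by \eqref{diff}. In particular, $\K_\E$ is a minimal free resolution of $J$.
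\end{theorem}

\begin{proof}
We use induction on $|P|$, the case $P=\emptyset$ being trivial. Let $B$ be maximal in $P$, and put $P'=P\setminus\{B\}$ and $C=C(B)$. Taking the coefficient of $x_B$ defines a linear map $\kappa:Z(P)\to\bigwedge K^E$. It commutes with the $\iota_e$, and its kernel is $Z(P')$.

We claim that its image is $\bigwedge K^C$. One inclusion holds because $\kappa(\zeta_{(B,\sigma)})=\varepsilon_\sigma$. For the other, let $\zeta\in Z(P)$ and $e\notin C$. By Proposition \ref{meet} every $B'\in P'$ meets $C$, so $x_{B'}$ does not divide $x_ex_B$. The coefficient of $x_ex_B$ in $\partial\zeta=0$ is therefore $\iota_e\kappa(\zeta)$. So $\iota_e\kappa(\zeta)=0$ for all $e\notin C$, which proves the claim.

The assertion on the basis now follows by induction. We also obtain an exact sequence of complexes
$$0\to\K_{P'}\to\K_P\to\textstyle\bigwedge K^C\otimes S\to0.$$
Up to sign, the last term is the Koszul complex on the $\ell_i$ with $i\in C$. By Proposition \ref{tree}(2), it resolves $S/(U_B)$. Hence $\K_P$ has no homology in positive degrees, and there is an exact sequence
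$$0\to J_{P'}\to H_0(\K_P)\to S/(U_B)\to0.$$
The augmentation induces the identity on $J_{P'}$. By Theorem \ref{main}(1), it induces an isomorphism $S/(U_B)\to J_P/J_{P'}$. So $H_0(\K_P)=J_P$. The resolution is minimal because the entries of $D$ are linear forms.
\end{proof}

\begin{remark}
The boxes $Q-e$ in \eqref{diff} need not come from labels, and the $\zeta_Q$ can be linearly dependent. For instance, $(xy,xz,yz)$ has three boxes in degree $1$, while $\beta_1=2$. They are rewritten in the basis as follows. For a label $\alpha=(B,\sigma)$, let $[\zeta:\alpha]$ be the coefficient of $\varepsilon_\sigma x_B$ in $\zeta$. For $\zeta=\zeta_Q$ this is $\pm1$ if $B$ is a transversal of $Q$ and $B\cup\sigma$ is the union of the blocks, and it is $0$ otherwise. The matrix $([\zeta_\alpha:\alpha'])$ is unitriangular. Inverting it gives
$$\zeta_Q=\sum(-1)^s\,[\zeta_Q:\alpha_0]\,[\zeta_{\alpha_0}:\alpha_1]\cdots[\zeta_{\alpha_{s-1}}:\alpha_s]\ \zeta_{\alpha_s},$$
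summed over all sequences of labels $\alpha_0,\dots,\alpha_s$ with strictly decreasing bases. Thus every entry of $D$ is an explicit integer multiple of some $\ell_e$. We do not have a cancellation-free form of these integers in general. For products no rewriting is needed, as we now show.
\end{remark}

\subsection{Products}
Let $J=I_1\cdots I_n$, and let $f_{i1},\dots,f_{id_i}$ be any basis of $V_i$. In Construction \ref{lift}, the bases of $N$ are the elements of $[d_1]\times\dots\times[d_n]$. Up to the order of their blocks, the boxes of $P$ are the products $A_1\times\dots\times A_n$ contained in $P$.

\begin{corollary}\label{prod}
Over any field and for any bases of the $V_i$, the products $A_1\times\dots\times A_n\subseteq P$ index a basis of $\K_P$. Hence the minimal free resolution of $J_P$ is the subcomplex that they span in the tensor product of the truncated Koszul complexes on the $f_{i1},\dots,f_{id_i}$.
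\end{corollary}

\begin{proof}
Give $\varepsilon_e$ and $x_e$ the same degree in $\NN^E$. Distinct products give non-zero elements $\zeta_Q$ of distinct degrees, so these elements are independent. They span $Z(P)$ by Theorem \ref{res}. Finally, \eqref{diff} is the differential of the tensor product.
\end{proof}

\begin{remark}
Suppose that the bases are general in the sense of \cite[Assumption 1.1]{CT}, and take $w_{i1}<\dots<w_{id_i}$. Let $a$ belong to the poset $D_\V$ of \cite{CT}. By \cite[Corollary 1.6]{CT}, the $f_{ij}$ with $j<a_i$ are independent, and their span contains none of the $f_{ia_i}$. Give them the values $w_{ia_i}-w_{ij}$, and complete them to a basis of $V$ by vectors of value $0$. The resulting valuation is the least solution of \eqref{ineq} for $a$. So $D_\V\subseteq\E$, and equality holds because both sets index minimal generators of $J$. The formula for $\nu_a$ shows that our order is the componentwise one. So in this case Corollary \ref{prod} is \cite[Theorem 4.6]{CT}.
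\end{remark}

\subsection{The Rees algebra}
Let $\mathcal I$ be the kernel of the map $S[y_B:B\mbox{ a basis of }N]\to S[Jt]$ that sends $y_B$ to $\ell_Bt$. The ideal $J$ is of \emph{fiber type} if $\mathcal I$ is generated by its elements of degree $1$ in the $y_B$ together with $\mathcal I\cap K[y_B]$.

\begin{corollary}\label{fiber}
The ideal $\mathcal I$ is generated by $\mathcal I\cap K[y_B]$ and the elements $\ell_iy_B-\ell_jy_{B-j+i}$, where $(j,i)$ is an exchange pair of $B$. In particular, every ideal $J(g)$ is of fiber type.
\end{corollary}

\begin{proof}
Each $\ell_B$ is a $K$-linear combination of essential ones. By Theorem \ref{res} and \eqref{diff} in degree $1$, the syzygies of the family of all the $\ell_B$ are therefore generated by relations with constant coefficients and by the exchange relations $\ell_i\ell_B=\ell_j\ell_{B-j+i}$.

Apply this to the direct sum of $k$ copies of $N$, whose ideal is $J^k$. An element of $\mathcal I$ of degree $k$ in the $y_B$ lifts to a syzygy on the bases of the direct sum. A relation with constant coefficients maps into $\mathcal I\cap K[y_B]$. An exchange pair lies in a single summand, so its relation maps to a multiple of some $\ell_iy_B-\ell_jy_{B-j+i}$.
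\end{proof}

We make no claim about the generators of $\mathcal I\cap K[y_B]$. For independent forms, asking whether they are quadrics is White's conjecture.

\section{Characterization of polymatroids}

Let $I\subseteq K[x_1,\dots,x_n]$ be a non-zero monomial ideal, and let $G\subset\NN^n$ be the set of exponents of its minimal generators. For $A\subseteq[n]$, the \emph{monomial localization} $I(A)\subseteq K[x_i:i\in A]$ is obtained by setting $x_i=1$ for $i\notin A$. The equivalence of (1) and (3) below is \cite[Conjecture 2.9]{BH}. Special cases were proved in \cite{BH,MN}.

\begin{theorem}\label{converse}
The following conditions are equivalent:
\begin{itemize}
\item[(1)] $G=\B(g)$ for some rank function $g$, that is, $I$ is polymatroidal.
\item[(2)] The ideal $\sum_{u\in G}I_1^{u_1}\cdots I_n^{u_n}$ has a linear resolution whenever each $I_i$ is the unit ideal or a non-zero ideal generated by linear forms in a polynomial ring over $K$.
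\item[(3)] $I(A)$ has a linear resolution for every $A\subseteq[n]$.
\end{itemize}
\end{theorem}

\begin{proof}
(1)$\implies$(2): Let $F$ be the set of the $i$ for which $I_i$ is a proper ideal. By (P1) the sum is $J(g_F)$, and Corollary \ref{linq} applies.

(2)$\implies$(3): Take $I_i=(x_i)$ for $i\in A$, and the unit ideal for $i\notin A$.

(3)$\implies$(1): Put $m(A)=\min\{u(A):x^u\in I\}$. This function is non-decreasing, with $m(\emptyset)=0$. By (3), all minimal generators of $I(A)$ have degree $m(A)$. We first show, following \cite{HV}, that
\begin{equation}\label{member}
x^u\in I\quad\Longleftrightarrow\quad u(A)\geq m(A)\mbox{ for all }A\subseteq[n].
\end{equation}
One direction is clear. For the other, we prove that $x^{u|_A}\in I(A)$ by induction on $|A|$, the case $A=\emptyset$ being trivial. For each $i\in A$, the statement for $A\setminus\{i\}$ shows that some power of $x_i$ multiplies $x^{u|_A}$ into $I(A)$. So $x^{u|_A}$ lies in the saturation of $I(A)$. Its degree is at least $m(A)$, so it lies in $I(A)$ by Lemma \ref{linear}(2).

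Now let $A,A'\subseteq[n]$, and choose $x^u\in I$ with $u(A\cap A')=m(A\cap A')$. The image of $x^u$ in $I(A\cup A')$ is divisible by a minimal generator $x^v$ of that ideal. Then $v(A\cup A')=m(A\cup A')$ and $v(A\cap A')\leq m(A\cap A')$. Since $x^v$ is the image of a monomial of $I$, we get
$$m(A)+m(A')\leq v(A)+v(A')=v(A\cap A')+v(A\cup A')\leq m(A\cap A')+m(A\cup A').$$
Thus $m$ is supermodular, and $g(A)=m([n])-m([n]\setminus A)$ is a rank function. The ideal $I$ is generated in degree $m([n])$, so \eqref{member} says that $G=\B(g)$.
\end{proof}

\end{document}
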